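# Optimal Decompression and Dimension Extraction by Counting

Claude

*Autonomous unpublished manuscript*

**Abstract**

Doty showed that a single oracle Turing machine computes every infinite binary sequence $S$ from some Martin-Löf random sequence, with best-case and worst-case ratios of query bits to output bits equal to the constructive dimension and strong dimension of $S$. We prove this theorem by two counting arguments. One places every sequence on a path of a fixed narrow tree, and the other labels strings by the nodes of that tree. The proof uses neither symmetry of information nor the Kučera-Gács theorem, and it bounds the number of queries for the first $n$ bits by $\mathrm{K}(S\upharpoonright n)+4\log n+O(1)$. We also prove Doty's extractor theorem for computable, space-bounded, and time-bounded dimension, treating all three at once with a Shannon code on blocks of constant length.

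## 1 Introduction

Effective dimension [13, 14] and strong dimension [1] measure the lower and upper density of information in an infinite binary sequence. Kučera [11] and Gács [9] showed that every sequence can be computed from a Martin-Löf random one. Doty's *optimal decompression theorem* [7, Theorem 5.5] connects the two subjects: the random oracle can be chosen so that the rate at which it is read is exactly the information density of the sequence being computed. Our main purpose is to simplify the proof of this theorem.

Doty's proof cuts the sequence into blocks, encodes each block using a rational approximation to an optimal martingale, and composes the resulting reduction with that of Gács. The shortest earlier proof we know is the one presented by Barmpalias and Shen [4]. It encodes the blocks by conditional shortest programs, sums their lengths with the Kolmogorov-Levin formula for symmetry of information, and then composes with a Kučera-Gács reduction that makes $n+o(n)$ queries. It thus rests on two substantial theorems. Barmpalias and Lewis-Pye [3] obtained the sharper query bound $\mathrm{K}(S\upharpoonright n)+\log n$ from their layered Kraft-Chaitin theorem, which allocates nested code words of varying lengths. Shen [16] simplified that allocation for computable length bounds, and asked for an easy proof of the bound involving $\mathrm{K}$.

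Our proof cuts the sequence according to complexity instead of length. At step $t$, the decoder learns the longest prefix whose complexity is at most about $t$. A monotonicity argument shows that there are at most $t2^t$ possible histories of the first $t$ steps, over all sequences. So every code word at step $t$ can have the same length, and a one-line greedy rule assigns the code words while keeping them incompressible. There is no conditional complexity, no martingale, no variable-length allocation, and no composition of reductions. The only outside results used are the standard descriptions of randomness and dimension in terms of $\mathrm{K}$.

The greedy rule and its measure argument are a streamlined form of the labelling of Barmpalias and Lewis-Pye [2], who applied it to the full binary tree. Paying $\log n$ bits for revisions in the approximation to $\mathrm{K}$ also follows [3], and fixing the length of the code words while the source blocks vary goes back to Tunstall [17]. Our contribution is the narrow tree of Lemma 5.2, which lets this elementary labelling do the compression and the randomization together.

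The other main result of [7], its Theorem 4.8, says that resource-bounded reductions can extract resource-bounded dimension. We prove it as well, without the Kolmogorov complexity and compressor characterizations of those dimensions on which the original proof relies.

Sections 2 and 3 fix the definitions. Section 4 constructs the extractors. Section 5, which is independent of section 4, proves the optimal decompression theorem. Section 6 records the resulting characterization of constructive dimension.

## 2 Preliminaries

Background on algorithmic randomness can be found in [8].

### 2.1 Notation

Logarithms are binary. We write $\mathbf{C}$ for the set of infinite binary sequences, $\lambda$ for the empty string, $|x|$ for the length of a string $x$, and $S\upharpoonright n$ for the first $n$ bits of $S$.

A *tree* is a set of finite tuples of strings that contains the empty tuple (the *root*) and is closed under deleting the last entry. That deletion gives the *parent* of a node. The *depth* of a node is its number of entries. A *path* is an infinite list $v_0,v_1,\ldots$ of nodes in which $v_0$ is the root and $v_t$ is the parent of $v_{t+1}$.

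### 2.2 Kolmogorov Complexity and Randomness

Let $\mathrm{K}(x)$ be the length of a shortest program for $x$ on a fixed optimal prefix-free machine. Let $\mathrm{K}_s(x)$ be the same quantity for programs that halt within $s$ steps, or $\infty$ if there is no such program. Then $\mathrm{K}_s(x)$ is computable and decreases to $\mathrm{K}(x)$ as $s$ grows. We have $\mathrm{K}(x)=O(|x|+1)$ and

$$\sum_{x\in\{0,1\}^*}2^{-\mathrm{K}(x)}\le 1. \tag{2.1}$$

By the Levin-Schnorr theorem (see [8]), $R$ belongs to the set $\mathsf{RAND}$ of Martin-Löf random sequences if and only if $\mathrm{K}(R\upharpoonright m)\ge m-O(1)$.

### 2.3 Space/Time Bounds

Let $G_0$ be the class of linearly bounded functions, and let $G_{i+1}$ be the class of functions eventually bounded by $2^{g(\log n)}$ for some $g\in G_i$. Throughout, $\Delta$ is one of the following classes:

- $\mathrm{comp}$, the computable functions;
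- $\mathrm{p}_i\mathrm{space}$ for $i\ge0$, the functions computable in $G_i$ space (counting the output);
- $\mathrm{p}_i$ for $i\ge1$, the functions computable in $G_i$ time.

Each $G_i$ is closed under sums and linear changes of the argument, and for $i\ge1$ under products. Hence an algorithm stays within $\Delta$ if it calls functions in $\Delta$ polynomially often on inputs of length $O(n)$, does arithmetic on the answers, and keeps $O(n)$ bits between calls.

A real-valued function is *$\Delta$-computable* if a function in $\Delta$ approximates it within $2^{-r}$, with $r$ given in unary.

### 2.4 Reductions

For an oracle Turing machine (OTM) $M$, we write $S\le_{\mathrm T}R$ *via* $M$ if $M$, with oracle $R$ and input $n$, outputs $S\upharpoonright n$. We write $S\le_{\mathrm T}^{\Delta}R$ if this takes time or space bounded, as a function of $n$, by one of the bounds defining $\Delta$. We write $S\equiv_{\mathrm T}^{\Delta}R$ if there are such reductions in both directions.

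## 3 Decompression and Dimension

### 3.1 Decompression via Reductions

Suppose $S\le_{\mathrm T}R$ via $M$. Let $\#(S\upharpoonright n,M^R)$ count the bits of $R$ that $M$ queries on input $n$, and put

$$\rho_M^-(S,R)=\liminf_{n\to\infty}\frac{\#(S\upharpoonright n,M^R)}{n},\qquad \rho_M^+(S,R)=\limsup_{n\to\infty}\frac{\#(S\upharpoonright n,M^R)}{n}.$$

The machines we build query initial segments of their oracles, so our results also hold if usage is measured by the rightmost query.

### 3.2 Effective Dimension

For constructive dimension and strong dimension we use the characterizations of [15] and [1]:

$$\dim(S)=\liminf_{n\to\infty}\frac{\mathrm{K}(S\upharpoonright n)}{n},\qquad \mathrm{Dim}(S)=\limsup_{n\to\infty}\frac{\mathrm{K}(S\upharpoonright n)}{n}. \tag{3.1}$$

An *$s$-gale* is a function $d:\{0,1\}^*\to[0,\infty)$ with $d(x0)+d(x1)=2^sd(x)$ for all $x$. The dimension $\dim_\Delta(S)$ is the infimum of those $s\ge0$ for which some $\Delta$-computable $s$-gale is unbounded on the prefixes of $S$. The strong dimension $\mathrm{Dim}_\Delta(S)$ is defined in the same way, except that the gale must tend to infinity on those prefixes.

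## 4 Dimension Extractors

A *$\Delta$-semimeasure* is a function $\mu:\{0,1\}^*\to(0,1]$ such that $\mu(x0)+\mu(x1)\le\mu(x)$, and such that $\mu(x)$ has $O(|x|+1)$ binary digits and is exactly computable in $\Delta$. By induction, $\sum_{u\in A}\mu(xu)\le\mu(x)$ for every finite prefix-free set $A$.

The first lemma is a standard restatement of the definition of dimension (cf. [10, 13]). We prove it to cover every $\Delta$.

**Lemma 4.1.** *For all $S\in\mathbf C$, with $\mu$ ranging over the $\Delta$-semimeasures,*

$$\dim_\Delta(S)=\inf_\mu\liminf_{n\to\infty}\frac{-\log\mu(S\upharpoonright n)}{n},\qquad \mathrm{Dim}_\Delta(S)=\inf_\mu\limsup_{n\to\infty}\frac{-\log\mu(S\upharpoonright n)}{n}.$$

*Proof.* Let $d$ be a $\Delta$-computable $s$-gale, scaled so that $0<d(\lambda)\le1$. The function $p(x)=2^{-s|x|}d(x)$ satisfies $p(x)=p(x0)+p(x1)$. It is $\Delta$-computable because $2^{-s}=d(\lambda)/(d(0)+d(1))$. Compute a multiple $a(x)$ of $4^{-|x|}$ within $4^{-|x|}$ of $p(x)$, and let $\mu(x)=(a(x)+3\cdot4^{-|x|})/8$. Then

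$$8\mu(x0)+8\mu(x1)\le p(x)+2\cdot4^{-|x|}\le8\mu(x).$$

So $\mu$ is a $\Delta$-semimeasure, and $\mu(x)\ge2^{-s|x|}$ whenever $d(x)\ge8$. This gives "$\ge$" in both equations.

Conversely, given $\mu$, define $p(\lambda)=\mu(\lambda)$ and $p(xb)=\mu(xb)+\frac12(p(x)-\mu(x0)-\mu(x1))$ for each bit $b$. Then $p\ge\mu$ and $p(x)=p(x0)+p(x1)$. Whenever $2^s$ is a dyadic rational, $2^{s|x|}p(x)$ is therefore a $\Delta$-computable $s$-gale. Along $S$ it is unbounded if $s$ exceeds the lower limit for $\mu$, and it tends to infinity if $s$ exceeds the upper limit. □

The next theorem contains Theorem 4.5 of [7] as parts 1 and 2.

**Theorem 4.2.** *For all $S\in\mathbf C$ and $\delta>0$, with $D=\mathrm{Dim}_\Delta(S)+\delta$, there are $P\in\mathbf C$ and an OTM $M$ such that*

1. *$P\equiv_{\mathrm T}^\Delta S$, with $S\le_{\mathrm T}^\Delta P$ via $M$.*
2. *$\rho_M^-(S,P)<\dim_\Delta(S)+\delta$ and $\rho_M^+(S,P)<D$.*
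3. *$\dim_\Delta(P)\ge\dim_\Delta(S)/D$ and $\mathrm{Dim}_\Delta(P)\ge\mathrm{Dim}_\Delta(S)/D$.*

*Proof idea:* We compress $S$ with a Shannon code on blocks of constant length, as is done for finite-state gamblers in [6]. A semimeasure on the compressed sequence then pulls back to one on $S$. Passing between compressors and gamblers also underlies [12], and part 3 has the same form as the bounds for constructive dimension in [5].

*Proof.* By Lemma 4.1, the average of two suitable $\Delta$-semimeasures is a single $\mu$ for which the lower and upper limits of $-\log\mu(S\upharpoonright n)/n$ are below $\dim_\Delta(S)+\delta/2$ and $\mathrm{Dim}_\Delta(S)+\delta/2$, respectively. Fix an integer $k\ge4/\delta$. For $x$ of length divisible by $k$ and $u\in\{0,1\}^k$, put

$$\ell_x(u)=1+\min\left\{k,\left\lceil\log\frac{\mu(x)}{\mu(xu)}\right\rceil\right\}.$$

Then $1\le\ell_x(u)\le k+1$ and

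$$\sum_u2^{-\ell_x(u)}\le\frac12\sum_u\left(2^{-k}+\frac{\mu(xu)}{\mu(x)}\right)\le1.$$

By Kraft's lemma there is a prefix-free code $c_x$ on $\{0,1\}^k$ with lengths $\ell_x$. Only finitely many length functions occur, so we fix a code for each in a finite table. Define $c(\lambda)=\lambda$ and $c(xu)=c(x)c_x(u)$, and let $P$ be the limit of the strings $c(S\upharpoonright ik)$.

Encoding or decoding one block takes $2^k+1$ evaluations of $\mu$ and a table lookup. The first $m$ bits of $P$ are obtained by encoding at most $m$ blocks. The machine $M$ obtains $S\upharpoonright n$ by decoding $\lceil n/k\rceil$ blocks. (On other oracles, it decodes a block as $0^k$ if no code word appears within $k+1$ bits.) This proves part 1.

On input $n$, the machine reads exactly $q(n)=|c(S\upharpoonright k\lceil n/k\rceil)|$ bits of $P$. Sum the inequality $\ell_x(u)\le2+\log\mu(x)-\log\mu(xu)$ over the complete blocks of $S\upharpoonright n$, and allow $k+1$ bits for one more block. The sum telescopes to give

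$$q(n)\le-\log\mu(S\upharpoonright n)+2n/k+k+1.$$

This proves part 2.

For part 3, let $\eta$ be any $\Delta$-semimeasure. Define

$$\nu(z)=\sum_y\eta(c(y)),$$

where $y$ ranges over the extensions of $z$ of length $k\lceil|z|/k\rceil$. If $k$ does not divide $|z|$, then $\nu(z0)+\nu(z1)=\nu(z)$. If it does, then since $c_z$ is prefix-free,

$$\nu(z0)+\nu(z1)=\sum_u\eta(c(z)c_z(u))\le\eta(c(z))=\nu(z).$$

The sum defining $\nu(z)$ has at most $2^k$ terms, each with an argument of length $O(|z|)$. So $\nu$ is a $\Delta$-semimeasure.

By part 2, $q(n)\le Dn$ for all large $n$. For such $n$ and all $m\ge Dn$,

$$\nu(S\upharpoonright n)\ge\eta(P\upharpoonright q(n))\ge\eta(P\upharpoonright m).$$

Take $n=\lfloor m/D\rfloor$ for lower limits and $m=\lceil Dn\rceil$ for upper limits. Lemma 4.1 applied to $\nu$ gives

$$\dim_\Delta(S)\le D\liminf_{m\to\infty}\frac{-\log\eta(P\upharpoonright m)}{m},\qquad \mathrm{Dim}_\Delta(S)\le D\limsup_{m\to\infty}\frac{-\log\eta(P\upharpoonright m)}{m}.$$

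Taking the infimum over $\eta$ proves part 3. □

The extractor theorem [7, Theorem 4.8] follows, with its hypothesis $\dim_\Delta(S)>0$ weakened to $\mathrm{Dim}_\Delta(S)>0$.

**Corollary 4.3.** *If $\epsilon>0$ and $\mathrm{Dim}_\Delta(S)>0$, then some $P\equiv_{\mathrm T}^\Delta S$ satisfies $\dim_\Delta(P)\ge\frac{\dim_\Delta(S)}{\mathrm{Dim}_\Delta(S)}-\epsilon$ and $\mathrm{Dim}_\Delta(P)\ge1-\epsilon$.*

*Proof.* Apply Theorem 4.2 with $\delta=\epsilon\,\mathrm{Dim}_\Delta(S)$, and use $1/(1+\epsilon)\ge1-\epsilon$. □

## 5 Optimal Decompression from a Random Sequence

We begin with the easy lower bound.

**Lemma 5.1.** *If $S\le_{\mathrm T}R$ via $M$, then $\mathrm{K}(S\upharpoonright n)\le\#(S\upharpoonright n,M^R)+2\log n+O(1)$ for $n\ge1$.*

*Proof.* A prefix-free machine reads a self-delimiting code for $n$ and runs $M$ on input $n$, answering each new query with the next bit of its own input. □

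Call a tree *narrow* if it has at most $t2^t$ nodes of depth $t$ for each $t\ge1$. The next lemma places all sequences on one narrow tree. The tree must be enumerated without knowing when the approximation to $\mathrm{K}$ has settled, so it includes the guesses made at every stage. There are few of these, because a guess can only be revised upward.

**Lemma 5.2.** *There is a narrow, computably enumerable tree $T$ with the following property. Every $S\in\mathbf C$ has prefixes $x_1,x_2,\ldots$ such that $(x_1,\ldots,x_t)\in T$ for all $t$, and $|x_t|\ge n$ whenever $n\ge1$ and $\mathrm{K}(S\upharpoonright n)+\log n\le t$.*

*Proof.* Let $E_t$ consist of $\lambda$ and all nonempty strings $x$ with $\mathrm{K}(x)+\log|x|\le t$. By (2.1),

$$\sum_{x\in E_t}|x|\le\sum_{x\ne\lambda}2^{t-\mathrm{K}(x)}<2^t,\qquad\text{and so}\qquad|E_t|\le2^t.$$

Define $E_{t,s}$ in the same way from $\mathrm{K}_s$. It grows with both $t$ and $s$, and it equals $E_t$ for large $s$. For a string $z$, let $z_{t,s}$ be its longest prefix in $E_{t,s}$. Put

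$$T=\{(z_{1,s},\ldots,z_{t,s})\mid z\in\{0,1\}^*,\ s,t\in\mathbb N\}.$$

This is a computably enumerable tree.

A node of depth $t$ with last entry $x$ has $x\in E_t$. Its other entries are prefixes of $x$, so it equals $(x_{1,s},\ldots,x_{t-1,s},x)$ for some $s$. For fixed $x$, these entries can only lengthen as $s$ grows, and their total length is at most $(t-1)|x|$. Hence at most $(t-1)|x|+1$ nodes of depth $t$ end in $x$. Summing over $E_t$ gives at most $(t-1)2^t+2^t=t2^t$ nodes.

Given $S$, let $x_t$ be its longest prefix in $E_t$. Taking $z=x_t$ and $s$ large shows that $(x_1,\ldots,x_t)\in T$. If $\mathrm{K}(S\upharpoonright n)+\log n\le t$, then $S\upharpoonright n\in E_t$, so $|x_t|\ge n$. □

The second lemma codes the paths of a narrow tree by random sequences. Its proof adapts [2], and the lemma is also a special case of the layered coding in [3, 16]. Put

$$L_0=0,\qquad L_t=t+\lceil3\log t\rceil+2\quad(t\ge1).$$

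**Lemma 5.3.** *For every narrow, computably enumerable tree $T$, there is a partial computable function $f:\{0,1\}^*\to T$ such that, for every path $v_0,v_1,\ldots$ of $T$, some $R\in\mathsf{RAND}$ satisfies $f(R\upharpoonright L_t)=v_t$ for all $t$.*

*Proof.* A *word* of level $t$ is a string of length $L_t$, and its *children* are its extensions of level $t+1$. We give some words permanent labels from $T$, and $f(\sigma)$ is the label of $\sigma$. At the start, only $\lambda$ is labelled, by the root.

Enumerate $T$ together with $W=\{\sigma\mid\mathrm{K}(\sigma)<|\sigma|\}$. At any moment, call a labelled word *live* if it has an unlabelled child and none of its prefixes has yet appeared in $W$. A word that stops being live never becomes live again. At each stage, apply the following rule in turn to each non-root node $v$ enumerated so far:

> If $v$ labels no live word and its parent labels a live word $\sigma$, give the label $v$ to the first unlabelled child of $\sigma$.

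Thus a node of depth $t$ labels only words of level $t$, and at most one live word at a time.

*The word $\lambda$ is always live.* Fix a moment. By (2.1) and narrowness, the sequences that extend a member of $W$ or a live word other than $\lambda$ have uniform measure at most

$$\sum_{\sigma\in W}2^{-|\sigma|}+\sum_{t\ge1}t2^t\,2^{-L_t}\le\frac12+\sum_{t\ge1}\frac1{4t^2}<1.$$

Take a sequence outside this set. Its longest labelled prefix has an unlabelled child and no prefix in $W$. That prefix is therefore live, so it must be $\lambda$.

*Every node labels a word that stays live forever.* We have just seen this for the root. Suppose it holds for the parent of $v$. The level of $v$ has finitely many words, so from some stage on, none of them gains a label or stops being live. From then on $v$ labels a live word, since otherwise the rule would assign a new label on that level.

Now fix a path $v_0,v_1,\ldots$, and consider the words that are labelled by nodes of this path and have no prefix in $W$. There is such a word on every level. By the rule, each one other than $\lambda$ is a child of another. König's lemma gives a sequence $R$ whose prefixes $R\upharpoonright L_t$ are all of this kind. Then $f(R\upharpoonright L_t)=v_t$ for all $t$, and $\mathrm{K}(R\upharpoonright m)\ge m$ for all $m$, so $R\in\mathsf{RAND}$. □

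The main theorem follows. Parts 1–3 are Theorem 5.5 of [7].

**Theorem 5.4.** *There are an OTM $M$ and a constant $c$ such that each $S\in\mathbf C$ has an $R\in\mathsf{RAND}$ satisfying*

1. *$S\le_{\mathrm T}R$ via $M$.*
2. *$\rho_M^-(S,R)=\dim(S)$.*
3. *$\rho_M^+(S,R)=\mathrm{Dim}(S)$.*
4. *$\#(S\upharpoonright n,M^R)\le\mathrm{K}(S\upharpoonright n)+4\log n+c$ for all $n\ge1$.*

*Proof.* Take $T$ from Lemma 5.2 and $f$ from Lemma 5.3. With oracle $R$ and input $n$, the machine $M$ computes $f(R\upharpoonright L_t)$ for $t=1,2,\ldots$ until the last entry of this node has length at least $n$. It outputs the first $n$ bits of that entry.

Given $S$, Lemma 5.2 provides a path with nodes $(x_1,\ldots,x_t)$, and Lemma 5.3 provides $R\in\mathsf{RAND}$ for that path. With this oracle, $M$ outputs $S\upharpoonright n$, and for $n\ge1$ it stops no later than $t=\lceil\mathrm{K}(S\upharpoonright n)+\log n\rceil$. Since $t=O(n)$, the number of bits it reads is at most

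$$L_t\le\mathrm{K}(S\upharpoonright n)+4\log n+O(1),$$

with a constant independent of $S$. This proves parts 1 and 4. Together with Lemma 5.1, it shows that $\#(S\upharpoonright n,M^R)=\mathrm{K}(S\upharpoonright n)+O(\log n)$. Parts 2 and 3 now follow from (3.1). □

Part 4 bounds the queries by a computable function of $n$, so the reduction can be taken to be weak truth-table, as in [7]. The error term of the block methods in [4, 7] is at least of order $\sqrt n$. Ours is logarithmic, although it is larger than that of [3] by $3\log n$.

## 6 Dimension Characterizations

Let $\rho^-(S)$ and $\rho^+(S)$ be the infima of $\rho_M^-(S,R)$ and $\rho_M^+(S,R)$ over all $M$ and $R$ such that $S\le_{\mathrm T}R$ via $M$. We recover the constructive case of [7, Theorem 6.1].

**Theorem 6.1.** *For all $S\in\mathbf C$, $\rho^-(S)=\dim(S)$ and $\rho^+(S)=\mathrm{Dim}(S)$. Both infima are attained by one random oracle and a machine independent of $S$.*

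*Proof.* Lemma 5.1 and (3.1) give the lower bounds, and Theorem 5.4 attains them. □

Theorem 4.2 likewise gives the upper bounds in the resource-bounded characterizations of [7]. We have not revisited the matching lower bounds, or the constructive and finite-state extractors of that paper, which have separate short proofs there.
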